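# The large deviation principle for Lorenz attractors holds almost surely and fails densely

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full level-2 large deviation principle (LDP) for the volume and the SRB measure of geometric Lorenz flows, at almost every parameter of a transversal family. The rate function is the classical one, Lyapunov exponent minus entropy, exactly when both unstable separatrices lie in the basin of the SRB measure. For Baire generic flows the LDP holds with a different rate function. For a $C^r$-dense set of flows it holds with no rate function, even for one smooth observable. We also compute the entropy of sets of generic points and the Birkhoff entropy spectrum for every geometric Lorenz attractor. The known generic formulas fail at almost every parameter.

## 1. Introduction

Let $\phi_t$ be a flow with a geometric Lorenz attractor $\Lambda$ and trapping region $U$. We call it a *Lorenz flow*; the definition is in §2. Its equilibrium $\sigma$ has eigenvalues $-\lambda_{ss}<-\lambda_s<0<\lambda_u$, with $\alpha=\lambda_s/\lambda_u<1$. Throughout, **$m$ is either the normalized volume on $U$ or the SRB measure $\mu_{\rm SRB}$.**

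Let $\mathcal M$ be the space of probability measures on $\overline U$, and let $\mathcal E_t(z)=\frac1t\int_0^t\delta_{\phi_sz}\,ds$. The LDP holds with a lower semicontinuous rate function $I$ if, for all closed $\mathcal K\subset\mathcal M$ and open $\mathcal O\subset\mathcal M$,

$$\limsup_{t\to\infty}\tfrac1t\log m\{\mathcal E_t\in\mathcal K\}\le-\inf_{\mathcal K}I,\tag{U}$$

$$\liminf_{t\to\infty}\tfrac1t\log m\{\mathcal E_t\in\mathcal O\}\ge-\inf_{\mathcal O}I.\tag{L}$$

### Previous results

For uniformly hyperbolic attractors the LDP holds, and the rate is the sum of the positive Lyapunov exponents minus the entropy [Ki, Yo].

For Lorenz and singular hyperbolic attractors, exponential upper bounds for volume are due to Araújo [Ar], Araújo–Souza–Trindade [AST] and Crovisier–Yang–Zhang [CYZ]. Shi, Tian, Varandas and Wang [STVW] obtained level-2 bounds for weak Gibbs measures of Baire generic flows. Their bounds match under a uniform Gibbs hypothesis. To my knowledge, the LDP was not known for the volume or the SRB measure of any Lorenz flow.

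Chung, Rivera-Letelier and Takahasi [CRT] proved the LDP for every topologically exact smooth interval map with non-flat critical points. Takahasi and Tsujii [TT] found a bimodal counterexample, which is not exact.

Multifractal formulas are known for Baire generic Lorenz flows: see [STVW] for level sets, and Huang–Tian–Wang–Zhao [HTWZ] for generic points. The latter paper also gives a dense set of flows having invariant measures without generic points.

### New results

Call an invariant measure *regular* if it has no atom at $\sigma$, and let $\mathcal M_{\rm reg}$ be the set of regular measures. Let $h$ denote entropy. Let $J$ be the infinitesimal centre-unstable Jacobian, a continuous function with $J(\sigma)=\lambda_u-\lambda_s$. The integrated positive Lyapunov exponent is

$$\chi(\mu)=\int J\,d\mu+\lambda_s\,\mu(\{\sigma\}).$$

So there are two candidates for the rate function:

$$I_\chi(\mu)=\chi(\mu)-h(\mu),\qquad I_J(\mu)=\int J\,d\mu-h(\mu).$$

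Both are $+\infty$ on non-invariant measures. From now on **$I$ is the lower semicontinuous envelope of $I_\chi$.** Since $I_J$ is lower semicontinuous, $I_J\le I\le I_\chi$. The three functions agree on $\mathcal M_{\rm reg}$.

Let $P(\psi)$ and $P_{\rm reg}(\psi)$ be the suprema of $h(\mu)+\int\psi\,d\mu$ over invariant and regular measures respectively. Put

$$F_t(g)=\frac1t\log\int e^{\int_0^tg\circ\phi_s\,ds}\,dm,\qquad F(g)=\max\{P_{\rm reg}(g-J),\ g(\sigma)-\lambda_u\}.$$

The *separatrices* are the two branches of $W^u(\sigma)$. They are *slowly recurrent* if each returns to the cross-section infinitely often, at times $t_n$ with $t_{n+1}/t_n\to1$.

**Theorem A.** *For every Lorenz flow:*

1. *(L) holds with $I$, and (U) holds with $I_J$.*
2. *If the separatrices are slowly recurrent, the LDP holds with rate $I$, and $F_t(g)\to F(g)$ for every continuous $g$.*
3. *The LDP holds with rate $I_\chi$ if and only if both separatrices lie in the basin of $\mu_{\rm SRB}$.*
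4. *If $\delta_\sigma\in\overline{\mathcal M_{\rm reg}}$, the LDP holds with rate $I_J$.*

The hypothesis of (4) is $C^r$-generic [STW, Theorem B]. The measure-theoretically typical case is (3).

**Theorem B.** *In a transversal one-parameter family of Lorenz flows (§6), both separatrices lie in the basin of $\mu_{\rm SRB}$ for almost every parameter. Hence the LDP holds with rate $\chi-h$.*

**Theorem C.** *Let $2\le r\le\infty$. In the open set of $C^r$ vector fields with a geometric Lorenz attractor in the sense of [STW, STVW], there is a dense subset for which the LDP fails. For each of these flows there is a smooth $g$ with*

$$\liminf_{t\to\infty}F_t(g)<\limsup_{t\to\infty}F_t(g).$$

*In particular, by Varadhan's lemma, the time averages of $g$ satisfy no LDP.*

Let $G_\mu=\{z\in\Lambda:\mathcal E_t(z)\to\mu\}$ and $R_g(a)=\{z\in\Lambda:\int g\,d\mathcal E_t(z)\to a\}$. Let $h_{\rm top}$ be Bowen's entropy of non-compact sets. Let $h^*$ be the upper semicontinuous envelope on $\overline{\mathcal M_{\rm reg}}$ of the restriction $h|_{\mathcal M_{\rm reg}}$.

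**Theorem D.** *For every Lorenz flow:*

1. *An invariant measure $\mu\ne\delta_\sigma$ has a generic point if and only if $\mu\in\overline{\mathcal M_{\rm reg}}$. In that case $h_{\rm top}(G_\mu)=h^*(\mu)$.*
2. *Let $g$ be continuous. If $a$ is interior to the interval $\{\int g\,d\mu:\mu\in\mathcal M_{\rm reg}\}$, then*
$$h_{\rm top}(R_g(a))=\sup\Big\{h(\mu):\mu\in\mathcal M_{\rm reg},\ \int g\,d\mu=a\Big\}.$$
*If $a\neq g(\sigma)$ is outside the closure of this interval, then $R_g(a)=\emptyset$.*
3. *If both separatrices lie in the basin of $\mu_{\rm SRB}$, then $h^*(\mu)\le h(\mu)-\lambda_s\mu(\{\sigma\})$. The formula $h_{\rm top}(G_\mu)=h(\mu)$ of [HTWZ] then fails for some $\mu$ with $G_\mu\neq\emptyset$. The level-set formula of [STVW], which uses all invariant measures, also fails.*

The difficulty throughout is mass at $\sigma$. An orbit that spends a long time near $\sigma$ must then follow a separatrix for a comparable time, but the observation may stop before it has done so. Under slow recurrence we shorten the visit to $\sigma$ until the orbit can be closed up (§5). A very close return of the separatrix obstructs this operation, and this yields Theorem C.

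The proofs use horseshoes in the manner of Katok [Ka] and [CRT], and the bound periods of Benedicks and Carleson [BC]. Theorem B is an analogue of Schnellmann's theorem for piecewise $C^2$ maps [Sc], with a different proof.

## 2. Lorenz flows

Let $X$ be a $C^2$ vector field on a closed 3-manifold, and let $U$ be open with $\phi_t(\overline U)\subset U$ for $t>0$. Assume that $\Lambda=\bigcap_{t>0}\phi_t(\overline U)$ is a transitive singular hyperbolic set with exactly one equilibrium $\sigma$, as above.

The stable bundle $E^s$ extends to a Hölder invariant line field on $\overline U$, tangent to the strong stable foliation [AM1, AM2]. For a unit vector $e\in E^s$ put $J=\operatorname{div}X-\langle\nabla_eX,e\rangle$. Then $\exp\int_0^tJ\circ\phi_s\,ds$ is the Jacobian of $D\phi_t$ on $TM/E^s$.

**Definition.** The flow is a *Lorenz flow* if it has a cross-section $\Sigma\subset U$ with $C^1$ coordinates $(x,y)\in[-1,1]^2$ such that:

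* Each vertical segment is the projection along the flow of a piece of strong stable manifold. The segment $x=0$ flows to $\sigma$ without returning. All other points return to a compact subset of $\operatorname{int}\Sigma$. Every orbit in $\overline U$ meets $\operatorname{int}\Sigma$ or tends to $\sigma$.
* The first return map is $\Pi(x,y)=(f(x),H(x,y))$, where $(f^n)'\ge c\lambda^n$ for some $0<c\le 1<\lambda$.
* The separatrices first meet $\Sigma$ at $x=v^\pm=f(0\pm)$, and $-1<v^+<0<v^-<1$. The map $f$ takes values in $Y=(v^+,v^-)$, and $\bigcup_{n\ge0}f^n(V)\supset Y$ for every nonempty open interval $V$.

The geometric Lorenz attractors of [STW, STVW], for which $f'>\sqrt2$, satisfy this after the section is slightly enlarged [STW, §3.1].

**Notation.** We identify $x$ with $(x,0)$ and write $x_i=f^i(x)$. The *$n$-word* of $x$ lists the signs of $x_0,\dots,x_{n-1}$, and $[w]$ is the set of points of $\Sigma$ with word $w$. A *flight* is an orbit segment between consecutive returns. Let $\tau_n$ be the $n$-th return time, $\tau=\tau_1$, and $S_ng(z)=\int_0^{\tau_n(z)}g(\phi_sz)\,ds$.

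Constants in $C$, $O(\cdot)$ and $\asymp$ may depend on the flow and the observables, but not on $\varepsilon$ or $t$. The meaning of "large $t$" may depend on $\varepsilon$.

**Standard estimates.** Let $g$ be Hölder. Gronwall's inequality near $\sigma$ gives, for $z=(x,y)$ and $0\le s\le\tau(z)$,

$$\tau(z)=\frac{\log(1/|x|)}{\lambda_u}+O(1),\quad \int_0^sg(\phi_uz)\,du=g(\sigma)s+O(1),\quad \|D\phi_s(z)\|+|D\tau(z)|\le\frac C{|x|}.\tag{2.1}$$

Points of a vertical segment are exponentially asymptotic up to a bounded time shift. So changing $y$ changes $S_ng$ and $\int_0^sg\circ\phi_u\,du$ by $O(1)$, uniformly in $n$ and $s$. In particular

$$S_{n+k}g(x)=S_ng(x)+S_kg(x_n)+O(1).\tag{2.2}$$

Computing the Jacobian on $TM/E^s$ in the frame $(X,\partial_x)$ gives $\log(f^n)'=S_nJ+O(1)$. Hence, with $\pm$ the sign of $x$,

$$f'(x)\asymp|x|^{\alpha-1},\qquad|f(x)-v^\pm|\asymp|x|^\alpha,\qquad \tau_n/C-C\le\log(f^n)'\le C\tau_n+C.\tag{2.3}$$

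By domination, the $\Pi^n$-images of horizontal segments have uniformly bounded slope.

There is also $\rho_0>0$ with the following *separation property*. Two orbits that start on $\Sigma$ and stay $\rho_0$-close during $[0,t]$ have the same sign of $x_i$ whenever $\tau_{i+1}\le t-1$. Indeed, their returns correspond by transversality, and nearby points on opposite sides of $x=0$ return near $v^+$ and $v^-$ respectively.

**Cited facts.**

* Entropy is upper semicontinuous [PYY].
* We have $I_J\ge0$, with equality only at the unique SRB measure [APPV, LY, AST].
* The SRB measure is the suspension of a $\Pi$-invariant measure whose $x$-marginal has a density of generalized bounded variation [APPV, AM2, Ke]. Such a density is bounded, and is bounded away from zero on some interval [Ke, Sa].

## 3. Branches and horseshoes

A *branch of order $n$* is a compact interval $V$ with $0\notin f^i(V)$ for $0\le i<n$. Its *image* is $f^n(V)$, and its *duration* is $\max_V\tau_n$.

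Given $\delta$, say that $x'$ *follows $x$ for $n$ steps* if $|x'_i-x_i|\le\delta|x_i|$ for $0\le i<n$. Define the *depth* by $d_0=-\infty$ and

$$d_n(x)=\max_{0\le k<n}\log\frac1{|x_k|\,(f^{n-k})'(x_k)}.$$

**Lemma 1.** *Fix $\varepsilon>0$ and finitely many Hölder functions $g$, including $1$ and $J$. There is $\delta\in(0,\frac12)$ such that, for large $t$:*

*(a) If $x'$ follows $x$ for $n$ steps, then $|S_ng(x')-S_ng(x)|\le\varepsilon\tau_n(x)+C$.*

*(b) If $\tau_{n-1}(x)\le t$ and $|x'-x|(f^i)'(x)\le e^{-2\varepsilon t}|x_i|$ for all $i<n$, then $x'$ follows $x$ for $n$ steps.*

*(c) If $x\in Y$, $\tau_n(x)\le t$ and $d_n(x)\le\varepsilon t$, then $x$ lies in a branch of order $n$ whose points follow $x$ and whose image is the interval of radius $e^{-5\varepsilon t}$ about $x_n$.*

*Proof.* (a) Cut the orbit of $x$ into at most $\tau_n/R+1$ blocks, ending each block at the first return after it has lasted a time $R$. By (2.2), each cut costs $O(1)$. By (2.1), so does the last flight of each block. The rest of a block lasts at most $R$, so it contributes at most $1$ if $\delta$ is small. Take $R$ large.

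(b) Use induction on $i$, for all points between $x$ and $x'$ at once. By (a),

$$|x_i'-x_i|\le|x'-x|(f^i)'(x)e^{\varepsilon t+C}\le\delta|x_i|.$$

(c) Part (b) applies to the interval of radius $e^{-3\varepsilon t}/(f^n)'(x)$ about $x$. By (a), its image extends at least $e^{-4\varepsilon t-C}$ on each side of $x_n$. ∎

**Lemma 2.** *There is a compact interval $W\subset Y$, with $0$ in its interior, such that:*

*(a) Every interval of length $r$ contains a branch with image $W$ and duration at most $C\log(3/r)$.*

*(b) Every compact subset of $Y$ is covered by the interiors of the images of finitely many branches contained in $W$.*

*Proof.* Fix a small $r_0$. While the current interval $V$ has length less than $r_0$, proceed as follows. If $\operatorname{dist}(V,0)\ge|V|$, apply $f$. Otherwise keep the quarter of $V$ farthest from $0$ and apply $f$. In the second case $f'\ge4\lambda/c$ by (2.3), if $r_0$ is small.

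After $n$ steps the length is at least $c\lambda^nr$. So the process stops after $O(\log(3/r))$ steps. Each step has bounded distortion, so the derivative on the surviving branch is at most $2C^n/r$. By (2.3), its duration is $O(\log(3/r))$.

Every interval of length $r_0$ contains one of finitely many fixed open intervals. Each of these contains a preimage of $0$, hence a branch onto a neighbourhood of $0$. Choose $W$ inside all these neighbourhoods. This proves (a).

Every point of $Y$ has a preimage in $\operatorname{int}W$, so compactness gives (b). ∎

A *loop* is a branch of positive order that is contained in $W$ and has image $W$.

For $z\in U$, let $T(z)$ be the first hitting time of $\Sigma$, and let $\xi(z)$ be the $x$-coordinate of the point hit.

**Lemma 3.** *For both choices of $m$:*

*(a) $m\big(\phi_{[0,1]}(A\times[-1,1])\big)\ge|A|/C$ for every Borel set $A\subset W$.*

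*(b) Let $B_n$ be the $Ce^{-\lambda_sn}$-neighbourhood of $\{v^+,v^-\}$. Then, for every Borel set $A$,*

$$m\{n\le T<n+1,\ \xi\in A\}\le Ce^{-(\lambda_u-\lambda_s)n}|A\cap B_n|.$$

*Also $\int_0^sg(\phi_uz)\,du=g(\sigma)s+O(1)$ for $s\le T(z)$ and Hölder $g$.*

*Proof.* Consider first $\mu_{\rm SRB}$. By invariance and Lemma 2(a), the marginal density is bounded below on $W$. This gives (a). Since the density is bounded, the measure in (b) is at most $C|\{|x|\le Ce^{-\lambda_un}:f(x)\in A\}|$. Now use (2.3).

For volume, (a) is clear, and so is (b) for bounded $n$. For large $n$, the orbit spends all but a bounded part of $[0,T]$ in a small convex box about $\sigma$, so we may assume that it starts there. By Gronwall's inequality it leaves within $Ce^{-\lambda_sn}$ of a separatrix. Thus $\xi\in B_n$. The same estimate gives the last assertion.

Slice the box by planes parallel to $E^{cu}(\sigma)$. By cone invariance, $\phi_s$ maps the part of a plane that stays in the box to a graph of small slope, with area Jacobian $\asymp e^{(\lambda_u-\lambda_s)s}$. At time $s=n-C$ our points lie near a fixed compact arc of a separatrix. There $\xi$ is $C^1$ and $\ker d\xi=E^s\oplus\mathbb RX$. So $\xi$ is uniformly bi-Lipschitz on each slice of the graph with constant unstable coordinate. Hence $\{\xi\in A\}$ occupies area at most $C|A\cap B_n|$ in this part of the graph. Integrate over the planes. ∎

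**Lemma 4.** *Let $\nu$ be regular. Fix $\varepsilon>0$ and finitely many Hölder functions $g$, including $1$ and $J$. For large $t$ there are at least $e^{t(h(\nu)-\varepsilon)}$ disjoint loops of a common order $k$ on which $|S_kg-t\int g\,d\nu|\le\varepsilon t$.*

*Proof.* Suppose first that $\nu$ is ergodic. It is the suspension of an ergodic $\Pi$-invariant measure with mean return time $\bar\tau<\infty$. That measure has entropy $\bar\tau h(\nu)$, and the sign partition generates.

Let $n=\lfloor t/\bar\tau\rfloor$, and let $K\subset Y$ be a compact set of positive measure. The Birkhoff and Shannon–McMillan–Breiman theorems give $e^{th(\nu)-o(t)}$ points of $K$ with distinct $n$-words and

$$S_ng(x)=t\int g\,d\nu+o(t),\qquad\max_{i\le n}\tau(x_i)=o(t).\tag{3.1}$$

These points have $d_n=o(t)$. Take their branches from Lemma 1(c). Precede each by a branch from Lemma 2(b), and follow it by a branch from Lemma 2(a). This produces loops and changes the integrals by $O(\varepsilon t)$. Fixing the first branch and the total order loses a factor $O(t)$ and makes the loops disjoint. Rescale $\varepsilon$.

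In general, approximate $\nu$ in entropy and integrals by a finite convex combination of ergodic regular measures, and compose the corresponding loops. ∎

**Lemma 5.** *Let $\psi$ be Hölder with $P_{\rm reg}(\psi)\le0$. Fix $\varepsilon>0$ and let $t$ be large. If $E$ is a set of points with distinct $n$-words, $\tau_n\le t$ and $d_n\le\varepsilon t$, then*

$$\sum_{x\in E}e^{S_n\psi(x)}\le e^{O(\varepsilon t)}.$$

*Proof.* First let $V_1,\dots,V_N$ be disjoint loops of order $k$, and let $s_i$ be the minimum of $S_k\psi$ on $V_i\times[-1,1]$. The points that stay in these rectangles under $\Pi^k$ form a compact system factoring onto the full shift. Lift the Bernoulli measure with weights proportional to $e^{s_i}$, and suspend it. We obtain a regular measure $\mu$. By Abramov's formula, a positive multiple of $h(\mu)+\int\psi\,d\mu$ is at least $\log\sum e^{s_i}$. Therefore

$$\sum e^{s_i}\le1.\tag{3.2}$$

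Choose a compact $K\subset Y$ containing $W$ and $f([-1,1]\setminus W)$. Replacing each $x\notin K$ by $x_1$ costs a bounded factor, so we may assume $E\subset K$.

Take the branches of Lemma 1(c). Each image contains one of $O(e^{5\varepsilon t})$ fixed intervals of length $e^{-5\varepsilon t}$. Each branch lies in the image of one of the finitely many branches of Lemma 2(b). Group the points by these two choices.

Within a group, Lemma 2(a) completes the branches to disjoint loops of a common order $k$. On the loop of $x$ we have $S_k\psi\ge S_n\psi(x)-O(\varepsilon t)$. Apply (3.2) and sum over the groups. ∎

**Lemma 6.** *If $\psi$ is Hölder and $P(\psi)<0$, then*

$$Q(\psi):=\sum_{n\ge0}\ \sum_{|w|=n}\ \sup_{[w]}e^{S_n\psi}<\infty.$$

*Proof.* For each word $w$ choose a point attaining the supremum up to a factor $2$. Group the words by $k=\lfloor\tau_{|w|}\rfloor$ at this point. By separation, words of one group whose points are $\rho_0$-close during $[0,k]$ agree except for boundedly many final letters. So there are boundedly many such words. Selecting points greedily by weight, we bound the sum over the group by a constant times a sum over a $(k,\rho_0)$-separated set. By the variational principle this is at most $e^{k(P(\psi)+o(1))}$. ∎

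## 4. Proof of Theorem A(1) and A(4)

The functions $I$ and $I_J$ are convex and lower semicontinuous. Their Legendre transforms are $F(g)$ and $P(g-J)$. Hence

$$I(\mu)=\sup_g\Big(\int g\,d\mu-F(g)\Big),\qquad I_J(\mu)=\sup_g\Big(\int g\,d\mu-P(g-J)\Big),\tag{4.1}$$

where $g$ ranges over smooth functions. By Chebyshev's inequality and compactness [DZ, Theorem 4.5.3], an upper bound on $\limsup F_t(g)$ for all smooth $g$ gives (U) with the Legendre transform of that bound.

**Lower bound.** Let $\mu=\beta\delta_\sigma+(1-\beta)\nu\in\mathcal O$, with $\nu$ regular. Apply Lemma 4 with time $(1-\beta)t$ and with test functions defining a neighbourhood of $\mu$ in $\mathcal O$. (If $\beta=1$, use $W$ itself in place of the loops.) In each loop keep the points mapped into $\{|x|\le e^{-\lambda_u\beta t}\}$.

The next flight of these points lasts at least $\beta t-C$. So $\mathcal E_t\in\mathcal O$ when $\varepsilon$ is small. Their total length is at least

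$$\exp\Big((1-\beta)t\Big(h(\nu)-\int J\,d\nu\Big)-\lambda_u\beta t-O(\varepsilon t)\Big)=e^{-tI_\chi(\mu)-O(\varepsilon t)}.$$

Lemma 3(a) gives (L), because $\inf_{\mathcal O}I=\inf_{\mathcal O}I_\chi$.

**Upper bound.** For Hölder $g$ put

$$Z(s)=\int_{-1}^1\exp\Big(\int_0^sg(\phi_ux)\,du\Big)dx.$$

Suppose $P(g-J)<0$. Then $\gamma:=\max\{g(\sigma),0\}<\lambda_u-\lambda_s$. Split the integral according to the word completed by time $s$, and change variables to the last return. This gives

$$Z(s)\le C\,Q(g-J)\int_{-1}^1|x|^{-\gamma/\lambda_u}dx\le C.$$

By Lemma 3(b), $e^{tF_t(g)}\le C\sum_ne^{(\gamma-\lambda_u+\lambda_s)n}<\infty$. Adding constants to $g$, we get $\limsup F_t(g)\le P(g-J)$ for all Hölder $g$. This proves A(1).

For A(4), let regular measures $\nu_n$ tend to $\delta_\sigma$. For $\mu=\beta\delta_\sigma+(1-\beta)\nu$,

$$I_\chi\big(\beta\nu_n+(1-\beta)\nu\big)\le\beta\int J\,d\nu_n+(1-\beta)I_J(\nu)\longrightarrow I_J(\mu).$$

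So $I=I_J$, and A(1) gives the LDP. ∎

## 5. The sharp upper bound

Write $v$ for either of $v^\pm$, and put $v_j=f^j(v)$ and $D_j=(f^j)'(v)$. With $\tau(0)=\infty$, let

$$L(t)=\max\{\tau(v_j):v=v^\pm,\ \tau_j(v)\le t\}.$$

Call a sequence of times $t\to\infty$ *quiet* if $L(2t)=o(t)$ along it. If the separatrices are slowly recurrent, every sequence is quiet. So Theorem A(2) follows from §4 and the next proposition.

**Proposition 7.** *Along a quiet sequence, $\limsup F_t(g)\le F(g)$ for every continuous $g$.*

Fix a small $\varepsilon$. For large $t$ in the sequence,

$$\tau_j(v)\le2t\quad\Longrightarrow\quad|v_j|\ge e^{-\varepsilon t}.\tag{5.1}$$

**Lemma 8.** *For large $t$ satisfying (5.1):*

*(a) If $\tau_j(v)\le2t$ and $|\xi-v|D_j\le e^{-6\varepsilon t}$, then $\xi$ follows $v$ for $j+1$ steps.*

*(b) The hypotheses of (a) hold if $\tau_j(\xi)\le3t/2$ and $|\xi-v|(f^j)'(\xi)\le e^{-9\varepsilon t}$.*

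*Proof.* Since $D_i\le D_j/c$ for $i\le j$, part (a) follows from (5.1) and Lemma 1(b) with time $2t$.

For (b), we verify the hypotheses of (a) at $i=0,\dots,j$ in turn. They hold at $0$. If they hold at $i<j$, then $\xi$ follows $v$ for $i+1$ steps. Lemma 1(a) then gives $\tau_{i+1}(v)\le2t$ and $|\xi-v|D_{i+1}\le Ce^{-7\varepsilon t}$. ∎

*Proof of Proposition 7.* We may assume that $g$ is Hölder and $F(g)=0$. Put $\psi=g-J$ and $\kappa=(\lambda_u-g(\sigma))/\lambda_s$. Then

$$P_{\rm reg}(\psi)\le0,\qquad\kappa\ge0,\qquad g(\sigma)/\lambda_u+\kappa\alpha=1.$$

Write $\lesssim$ and $\approx$ for inequality and equality up to $O(\varepsilon t)$.

**Step 1: an inequality along the separatrix.** We claim that

$$S_jg(v)\lesssim\kappa\log D_j\qquad\text{whenever }\tau_j(v)\le2t.\tag{5.2}$$

Choose $x$ on the side of $0$ corresponding to $v$, with $|f(x)-v|D_j=e^{-6\varepsilon t}$. Then $f(x)$ follows $v$ for $j+1$ steps. By (2.3),

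$$\alpha\log(1/|x|)\approx\log D_j,\qquad\log(f^{j+1})'(x)\approx\log(1/|x|).$$

With (5.1), this gives $d_{j+1}(x)\lesssim0$ and $\tau_{j+1}(x)\le Ct$. Lemma 5, applied to the single point $x$, yields

$$0\gtrsim S_{j+1}\psi(x)\approx\Big(\frac{g(\sigma)}{\lambda_u}-1\Big)\log\frac1{|x|}+S_jg(v)\approx S_jg(v)-\kappa\log D_j.$$

**Step 2: $Z(s)\le e^{O(\varepsilon t)}$ for $s\le t$.** Given $x$, let $\tau_n(x)\le s<\tau_{n+1}(x)$. Call $i\le n$ *good* if $d_i(x)\le10\varepsilon t$.

Suppose $i$ is not good. Then some $k<i$ satisfies

$$|x_k|(f^{i-k})'(x_k)<e^{-10\varepsilon t}.\tag{5.3}$$

By (2.3), Lemma 8(b) applies to $\xi=x_{k+1}$ and $j=i-k-1$. So $|x_i|\ge|v_j|/2\ge e^{-\varepsilon t}/2$. Thus every index with $|x_i|<e^{-\varepsilon t}/2$ is good. In particular, the index $k$ in (5.3) is good.

We claim that some good $k\le n$ satisfies

$$\int_{\tau_k(x)}^sg(\phi_ux)\,du\lesssim\log(1/|x_k|).\tag{5.4}$$

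If $n$ is good, take $k=n$ and use $g(\sigma)\le\lambda_u$. Otherwise take $k$ from (5.3) with $i=n$. The unfinished last flight then lasts $O(\varepsilon t)$. Lemma 8 gives $\log D_j\le\alpha\log(1/|x_k|)+C$, where $j=n-k-1$. By (5.2), the integral is

$$\approx\frac{g(\sigma)}{\lambda_u}\log\frac1{|x_k|}+S_jg(v)\lesssim\Big(\frac{g(\sigma)}{\lambda_u}+\kappa\alpha\Big)\log\frac1{|x_k|}.$$

This proves (5.4). The integral is also at most $\|g\|_\infty t$.

There are $O(t)$ possible values of $k$. For each, change variables to $\xi=x_k$. Distinct preimages of $\xi$ have distinct $k$-words. So Lemma 5 gives

$$Z(s)\le e^{O(\varepsilon t)}\int_{-1}^1\min\{|\xi|^{-1},e^{\|g\|_\infty t}\}\,d\xi\le e^{O(\varepsilon t)}.$$

**Step 3: the initial flight.** By Lemma 3(b), the points with $T\ge t$ contribute at most $Ce^{(g(\sigma)-\lambda_u)t}\le C$ to $e^{tF_t(g)}$.

Let $n<t$, $s=t-n$ and $\rho=Ce^{-\lambda_sn}$. The points with $n\le T<n+1$ contribute at most

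$$C\rho^{\kappa-1}\sum_{v=v^\pm}\int_{|\xi-v|\le\rho}\exp\Big(\int_0^sg(\phi_u\xi)\,du\Big)d\xi.$$

It suffices to bound each integral by $\rho^{1-\kappa}e^{O(\varepsilon t)}$. If $\rho>e^{-6\varepsilon t}$, this follows from Step 2.

Otherwise let $j$ be maximal with $\tau_j(v)\le2t$ and $\rho D_j\le e^{-6\varepsilon t}$. All the points $\xi$ follow $v$ for $j+1$ steps, and each of these flights lasts $O(\varepsilon t)$.

If $\tau_{j+1}(\xi)>s$, the exponent is $\approx S_ig(v)\lesssim\kappa\log(1/\rho)$ for some $i\le j$. These points therefore satisfy the required bound.

If some $\xi$ has $\tau_{j+1}(\xi)\le s$, then $\tau_{j+1}(v)\le2t$. Maximality of $j$ and (5.1) give $\log D_j\approx\log(1/\rho)$. On the set of such $\xi$, change variables by $f^j$. By (5.2), its contribution is at most

$$e^{O(\varepsilon t)}D_j^{\kappa-1}Z\big(\max\{s-\tau_j(v),0\}\big).$$

Step 2 gives the required bound. Sum over $n$ and let $\varepsilon\to0$. ∎

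## 6. The classical rate function

### Proof of Theorem A(3)

**Necessity.** Let $\nu$ be a limit of $\mathcal E_s(v)$ along a sequence $s\to\infty$. Fix a large $K$. Take the points on the corresponding side of $0$ with $|x|\asymp e^{-\lambda_uKs}$. They spend time $Ks+O(1)$ near $\sigma$ and return with $|f(x)-v|\le Ce^{-\lambda_sKs}$. By Gronwall's inequality, the orbits of $f(x)$ and $v$ then stay $o(1)$-close for time $s$.

So their empirical measures at time $(K+1)s$ tend to $\mu=(K\delta_\sigma+\nu)/(K+1)$. By Lemma 3(a) and (U),

$$K\lambda_u+I_\chi(\nu)=(K+1)I_\chi(\mu)\le K\lambda_u.$$

Hence $\nu=\mu_{\rm SRB}$.

**Sufficiency.** The separatrices are slowly recurrent, since otherwise one of their limit measures would have an atom at $\sigma$. By A(2), it remains to prove $I\ge I_\chi$.

Let $g_0$ be smooth with $P(g_0-J)<0$. A *bump* is a smooth function $b$ with $0\le b\le1$ and $b(\sigma)=1$. We will find a bump such that

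$$F(g_0+\lambda_sb)\le0.\tag{6.1}$$

Then (4.1) gives $I(\mu)\ge\int g_0\,d\mu+\lambda_s\mu(\{\sigma\})$. Taking the supremum over $g_0$ gives $I\ge I_\chi$.

We have $g_0(\sigma)<\lambda_u-\lambda_s$ and $\int g_0\,d\mu_{\rm SRB}<0$. Fix a bump $b_1$ such that $g_1=g_0+\lambda_sb_1$ still has negative SRB integral. Then $g_1(\sigma)<\lambda_u$, and $S_jg_1(v)\le C$ for all $j$.

Let $d=\lfloor\log(1/|x|)\rfloor$ be large. Put $t=C_0d$, with $C_0$ so large that $\log D_j\le d$ implies $\tau_j(v)\le t$. For small $\varepsilon$, let $j$ be maximal with $\log D_j\le\alpha d-7\varepsilon t$. By (5.1), $\log D_j=\alpha d-O(\varepsilon d)$. By Lemma 8(a), $f(x)$ follows $v$ for $j+1$ steps.

Call the first $j+1$ flights of $x$ a *deep block*. It lasts $O(d)$, and its word depends only on $d$ and the sign of $x$. Moreover

$$S_{j+1}(g_1-J)\le\big(g_1(\sigma)/\lambda_u-1+O(\varepsilon)\big)d\le-\gamma d$$

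for some $\gamma>0$, once $\varepsilon$ is fixed small enough.

Let $Q=Q(g_0-J)$. Choose a large $d_*$ such that $\theta=2\sum_{d\ge d_*}e^{-\gamma d}$ satisfies $\theta Q<1$. Choose a bump $b\le b_1$ that vanishes on all flights with $d<d_*$, and put $g=g_0+\lambda_sb$.

Parse any orbit, from its start, into deep blocks with $d\ge d_*$, separated by possibly empty runs of flights with $d<d_*$. We have $g\le g_1$ on the blocks and $g=g_0$ on the runs. Give a deep block the weight $e^{-\gamma d}$. Give a run with word $w$ the weight $\sup_{[w]}e^{S_{|w|}(g_0-J)}$. The total weight of all finite parsings is at most $Q\sum_k(\theta Q)^k<\infty$.

Let $\nu$ be ergodic and regular, and take the points in (3.1). Parse their first $n$ flights, completing the last deep block if necessary. This adds time $o(t)$. Distinct words give distinct parsings, so

$$\exp\Big(t\Big(h(\nu)+\int(g-J)\,d\nu\Big)-o(t)\Big)$$

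is bounded. Thus $P_{\rm reg}(g-J)\le0$. Since $g(\sigma)<\lambda_u$, this proves (6.1). ∎

### Transversal families

Let $(X_a)$ be a $C^2$-continuous family of Lorenz flows, indexed by an interval, with common $U$ and $\Sigma$. Assume that the coordinates on $\Sigma$ vary continuously in the $C^1$ topology, and that the constants in (2.1) and (2.3) are locally uniform.

The family is *transversal* if there are $n_0$ and $c_0>0$ such that, for both separatrices, $v_{n_0}(a)$ is defined for all $a$, and for $n\ge n_0$ the function $v_n(a)$ is $C^1$ where defined, with

$$|\partial_av_n(a)|\ge c_0\,(f_a^n)'(v(a)).$$

For example, take a Guckenheimer–Williams model and shift its returning branches, so that $f_a=f+a$ for small $a$. Then $\partial_av_0=1$ and $\partial_av_{n+1}=1+f'(v_n)\,\partial_av_n$. So this family is transversal with $c_0=1$.

### Proof of Theorem B

For $n\ge n_0$, the function $v_n$ is strictly monotone on each interval where it is defined. By induction, the parameters for which $v$ has a given $n$-word form an interval, and $v_n$ vanishes at only finitely many parameters.

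Let $\mu_a$ be the SRB measure of $X_a$. Fix $a_0$ and a smooth $g$ with $\int g\,d\mu_{a_0}<0$. The function $I_J$ is lower semicontinuous and vanishes only at $\mu_{a_0}$. So $P(\theta g-J)<0$ at $a_0$ for small $\theta>0$.

For a word $w$ of length $n$, put

$$\omega_w(a,z)=e^{\theta S_ng(z)}/(f_a^n)'(x)\quad\text{if $z=(x,y)$ has word $w$ for $X_a$,}$$

and $\omega_w=0$ otherwise. For small $\theta$, the one-step weight is at most $C|x|^\gamma$ with $\gamma>0$. So $\omega_w$ is jointly continuous near $a_0$.

By Lemma 6, $\sum_{|w|=N}\max_z\omega_w(a_0,z)<\frac12$ for some $N$. By continuity, this remains true when the maximum is also taken over $a$ in a small interval $A$ about $a_0$. The weights are multiplicative. Changing variables from $a$ to $v_n(a)$ for each word therefore gives

$$\int_Ae^{\theta S_ng(v(a))}\,da\le\frac2{c_0}\sum_{|w|=n}\max_{A\times\Sigma}\omega_w\le C\,2^{-n/N}.$$

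Summing over $n$, we get $S_ng(v(a))\to-\infty$ for almost every $a\in A$.

Countably many such intervals cover $\{a:\int g\,d\mu_a<0\}$. Let $g$ run through a countable dense set. For almost every $a$, each limit $\nu$ of $\mathcal E_{\tau_n}(v)$ then satisfies $\int g\,d\nu\le0$ whenever $\int g\,d\mu_a<0$. Hence $\nu=\mu_a$.

Since $\mu_a$ has no atom at $\sigma$, it follows that $\tau_{n+1}/\tau_n\to1$. So $\mathcal E_t(v)\to\mu_a$. ∎

## 7. Proof of Theorem C

At each of a sparse sequence of scales, we make one separatrix follow two periodic orbits in turn and then pass very close to $\sigma$. Some deviations are then cheaper at these scales than in between.

### 7.1 Construction

The given flow can be $C^r$-approximated by a flow $X_0$ whose two separatrices lie in the stable manifold of one periodic orbit $\Gamma_p$ [STW, Theorem A and the proof of Theorem B]. Let $\Gamma_q$ be another periodic orbit. Let $p,q$ be corresponding periodic points of $f$, with a common period $\ell$ and multipliers $M_p,M_q$ for $f^\ell$. From now on $v=v^+$.

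Perturb $X_0$ in a small flow box that meets the $+$ separatrix in one arc and avoids $\sigma$, $\Gamma_p$, $\Gamma_q$ and the other separatrix. Push the $+$ separatrix to the left of $W^s(\Gamma_p)$. We get a family $X_a$, $0\le a\le a_*$, and an integer $n_1$ with

$$v_{n_1}(0)=p(0),\qquad v_{n_1}(a)<p(a)\quad(a>0).$$

For small $a_*$ these are geometric Lorenz flows, arbitrarily close to $X_0$, and $f_a$ depends continuously on $a$ [STW]. The point $v^-$ remains preperiodic to $p$. The numbers $\alpha,M_p,M_q$ do not depend on $a$.

Fix a branch just to the left of $p$ whose image is a neighbourhood of $q$. Fix a branch very close to $q$ whose image is a neighbourhood of some interval $[0,w]$. These persist for small $a$.

Pull $[0,w]$ back by the second branch, then $j$ times by $f^\ell$ near $q$, then by the first branch, then $i$ times by $f^\ell$ near $p$. This gives a branch $E_{ij}(a)$, of some order $e_{ij}$, depending continuously on $a$. It lies to the left of $p$ and tends to $p$ as $i\to\infty$, uniformly in $j$ and $a$.

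We construct nested compact intervals $A_k$ and integers $n_k$ such that $v_{n_k}=p$ at one endpoint $a_k$ of $A_k$, and $v_{n_k}<p$ elsewhere on $A_k$. Start with $A_1=[0,a_*]$.

Choose $w_k\in(0,w]$ such that $[v,f(w_k)]$ is a branch of order $n_k$ at $a_k$. Then $f^{n_k+1}(w_k)>p$ at $a_k$. Shrink $A_k$ so that both properties hold throughout it. Take $i_k\ge k\max_{A_k}\tau_{n_k}(v)$ large, and put

$$N_k=\frac{i_k\log M_p}\alpha,\qquad j_k=\Big\lfloor\frac{N_k}{\log M_q}\Big\rfloor,\qquad m_k=n_k+e_{i_kj_k}.$$

If $i_k$ is large enough, $v_{n_k}(a)$ crosses $E_{i_kj_k}(a)$ as $a$ runs through $A_k$. So there is a subinterval on which $v_{n_k}\in E_{i_kj_k}$, while $v_{m_k}$ equals $0$ and $w_k$ at its ends and lies in $(0,w_k)$ in between.

Put $n_{k+1}=m_k+1+n_k$. Near the first end, $v_{n_{k+1}}=f^{n_k+1}(v_{m_k})$ is close to $v_{n_k}$, so it is less than $p$. At the second end it is greater than $p$. Let $a_{k+1}$ be the first parameter where it equals $p$. Let $A_{k+1}$ be a short interval ending at $a_{k+1}$ on the side of the first end. This completes the induction.

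**Fix a parameter in $\bigcap_kA_k$**, and write $N=N_k$. We have $\tau_{n_k}(v)=o(N)$, hence $N_{k-1}=o(N)$.

Between the indices $n_k$ and $m_k$, the orbit of $v$ stays away from $0$. It first follows $\Gamma_p$ while $\log D_i$ grows by $\alpha N+o(N)$. It then follows $\Gamma_q$ while $\log D_i$ grows by $N+o(N)$. Next,

$$v_{m_k}=e^{-N+o(N)}.\tag{7.1}$$

To see this, note that $p-v_{n_k}=e^{-\alpha N+o(N)}$, while $p-v_{n_{k+1}}$ is much smaller. So the branch $[v,f(v_{m_k})]$ of order $n_k$ has an image of length $e^{-\alpha N+o(N)}$. Its intermediate images are at most $1/c$ times as long. Since $|v_i|\ge e^{-o(N)}$ for $i<n_k$, its points follow $v$, with derivative $e^{o(N)}$. Now (2.3) gives (7.1).

In particular $\tau_{n_{k+1}}(v)=O(N_k)$, and the next stay near $\Gamma_p$ lasts a time $\asymp N_{k+1}$. Therefore

$$\text{the sequence }\sqrt{N_kN_{k+1}}\text{ is quiet.}\tag{7.2}$$

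### 7.2 Orbits that start near $x=0$

Let $\chi_p,\chi_q$ be the positive exponents of $\Gamma_p,\Gamma_q$. Let $x\to0$ along a sequence, and put $u=\alpha\log(1/|x|)$. Say that an orbit segment has *type* $(\Delta_\sigma,\Delta_p,\Delta_q)$ if, up to $o(u)$, it spends time $\Delta_\sigma/\lambda_u$ at $\sigma$, time $\Delta_p/\chi_p$ at $\Gamma_p$, time $\Delta_q/\chi_q$ at $\Gamma_q$, and no time elsewhere. Here "at" means in any fixed small neighbourhood.

**Lemma 9.** *Along a subsequence, the orbit of $x$ has an initial segment, ending at a return and lasting a time $\asymp u$, whose type satisfies*

$$\alpha^2\Delta_\sigma\le(1+\alpha)\Delta_p+o(u).\tag{7.3}$$

*Proof.* We use the following consequence of Lemma 1, with $t=Cu$ and $\varepsilon$ arbitrarily small. Suppose $|\xi-v|=e^{-u+o(u)}$ and

$$r_i:=\log(D_i/|v_i|)\le(1-\eta)u\quad\text{for all }i<j,$$

where $\eta>0$. Then $\xi$ follows $v$ for $j$ steps, its integrals agree with those of $v$ up to $o(u)$, and $|\xi_j-v_j|=D_je^{-u+o(u)}$. By a diagonal argument we may let $\eta\to0$ slowly. The same holds for $v^-$. We apply this to $\xi=f(x)$.

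If $x<0$, we get a segment of type $(u/\alpha,u,0)$, which satisfies (7.3).

Let $x>0$. Choose $k$ with $\sqrt{N_{k-1}N_k}\le u<\sqrt{N_kN_{k+1}}$, and put $N=N_k$. The part of the separatrix before $n_k$ lasts $o(u)$, and $u=o(N_{k+1})$. By §7.1, up to $o(N)$,

$$\max_{i<m_k}r_i=\log D_{m_k}=(1+\alpha)N,\qquad r_{m_k}=(2+\alpha)N,\qquad r_i=\log D_i=2N\quad(m_k<i\le n_{k+1}).$$

Pass to a subsequence with $u/N\to\rho\in[0,\infty]$.

*Case $\rho\le1+\alpha$.* Stop during the stay near $\Gamma_p$, or at its end. We get type $(u/\alpha,\min\{u,\alpha N\},0)$, which satisfies (7.3).

*Case $1+\alpha<\rho\le2+\alpha$.* Put $d=u-(1+\alpha)N\le N+o(N)$. The point $\xi$ follows $v$ for $m_k$ steps. Since $\xi>v$ and the branches of $f$ are increasing,

$$\xi_{m_k}=v_{m_k}+e^{-d+o(N)}=e^{-d+o(N)}>0.$$

So the orbit makes a second long flight, of duration $d/\lambda_u+o(N)$. It then follows $v$ again, along $\Gamma_p$, until $\log D_i=\alpha d+o(N)$. The type is $(u/\alpha+d,\ \alpha N+\alpha d,\ N)$, and equality holds in (7.3).

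*Case $\rho>2+\alpha$.* The point $\xi$ follows $v$ through the flight at $m_k$ and into the next stay near $\Gamma_p$, until $\log D_i=u-o(u)$. The type is $(u/\alpha+N,\ u-(2-\alpha)N,\ N)$. Here

$$(1+\alpha)\Delta_p-\alpha^2\Delta_\sigma=u-(2+\alpha)N\ge0.\qquad\blacksquare$$

**Lemma 10.** *Every $\nu\in\overline{\mathcal M_{\rm reg}}$ satisfies $\alpha^2\lambda_u\,\nu(\{\sigma\})\le(1+\alpha)\chi_p\,\nu(\Gamma_p)$.*

*Proof.* Let $b_p$ be continuous, with $0\le b_p\le1$ and $b_p=1$ on $\Gamma_p$. Let $b$ be a bump vanishing on $\Gamma_p\cup\Gamma_q$. Put $\Psi=\alpha^2\lambda_ub-(1+\alpha)\chi_pb_p$.

Given $\varepsilon>0$, Lemma 9 provides $x_*>0$ such that every $x$ with $0<|x|<x_*$ has an initial segment, ending at a return, on which the average of $\Psi$ is at most $\varepsilon$. Now decrease $b$, keeping $b(\sigma)=1$, so that it vanishes on all flights with $|x|\ge x_*$.

Any orbit that returns forever then splits into segments on which the average of $\Psi$ is at most $\varepsilon$. By Birkhoff's theorem, $\int\Psi\,d\nu\le\varepsilon$ on $\mathcal M_{\rm reg}$, hence on its closure. So

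$$\alpha^2\lambda_u\nu(\{\sigma\})\le(1+\alpha)\chi_p\int b_p\,d\nu+\varepsilon.$$

Let $\varepsilon\to0$, and let $b_p$ decrease to the indicator of $\Gamma_p$. ∎

### 7.3 Two different rates

Let $\nu_p,\nu_q$ be the invariant measures on $\Gamma_p,\Gamma_q$. Put

$$\Delta=\frac{2(1+\alpha)}\alpha,\qquad\Theta=\frac\Delta{\lambda_u}+\frac\alpha{\chi_p}+\frac1{\chi_q},\qquad\mu_*=\frac1\Theta\Big(\frac\Delta{\lambda_u}\delta_\sigma+\frac\alpha{\chi_p}\nu_p+\frac1{\chi_q}\nu_q\Big).$$

Consider the points $x>0$ with $u=(2+\alpha)N_k+O(1)$. They fill an interval of length $\asymp e^{-(\Delta-1)N_k}$. They fall under the second case of Lemma 9, with $d=N_k+O(1)$. Stop them at the end of the second long flight. The type is then $(\Delta N_k,\alpha N_k,N_k)$.

So, for $t_k=\Theta N_k$ and every neighbourhood $\mathcal O$ of $\mu_*$, Lemma 3(a) gives

$$\liminf_k\frac1{t_k}\log m\{\mathcal E_{t_k}\in\mathcal O\}\ge-\frac{\Delta-1}\Theta.\tag{7.4}$$

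On the other hand,

$$I(\mu_*)\ge\Delta/\Theta.\tag{7.5}$$

Indeed, let $\mu_n=\beta_n\delta_\sigma+(1-\beta_n)\nu_n\to\mu_*$, with $\nu_n$ regular. We may assume $\beta_n\to\beta$ and $\nu_n\to\nu$. Lemma 10 gives $\alpha^2(\Delta-\lambda_u\beta\Theta)\le(1+\alpha)\alpha$. That is, $\lambda_s\beta\Theta\ge\alpha\Delta-(1+\alpha)$. Also $\Theta I_J(\mu_*)=(1-\alpha)\Delta+\alpha+1$. Hence

$$\Theta\liminf I_\chi(\mu_n)\ge\Theta I_J(\mu_*)+\lambda_s\beta\Theta\ge\Delta,$$

which proves (7.5).

By (4.1) and (7.5), some smooth $g$ satisfies $\int g\,d\mu_*-F(g)>(\Delta-1)/\Theta$. By (7.4), $\limsup_tF_t(g)>F(g)$. By (7.2) and Proposition 7, $\liminf_tF_t(g)\le F(g)$. This proves Theorem C. ∎

## 8. Proof of Theorem D

Bowen's entropy is countably stable, and it does not change when points are moved along their orbits or strong stable leaves. So we may work on the segment $y=0$. Every $x\in W$ has an infinite backward orbit, through any loop, so its vertical segment meets $\Lambda$.

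**Lower bound.** Let $\mu\in\overline{\mathcal M_{\rm reg}}$. Choose regular $\nu_k\to\mu$ with $h(\nu_k)\to h^*(\mu)$. Apply Lemma 4 to $\nu_k$, with $\varepsilon=2^{-k}$, the first $k$ terms of a dense sequence of smooth functions, and a time $t_k\ge k$.

Concatenate $l_1$ loops from the first family, then $l_2$ from the second, and so on, where $l_kt_k\ge kt_{k+1}$. Each loop lasts a vanishing fraction of the elapsed time. So all the resulting points are generic for $\mu$.

Choose the loops independently and uniformly. By separation, a Bowen ball of length $t$ and radius $\rho_0/2$ determines the loops up to time $t-o(t)$. So it has probability at most $e^{-th^*(\mu)+o(t)}$. The mass distribution principle gives $h_{\rm top}(G_\mu)\ge h^*(\mu)$.

**Upper bound.** We claim that if $a\ne g(\sigma)$ and $R_g(a)\ne\emptyset$, then

$$0\le h_{\rm top}(R_g(a))\le P_{\rm reg}(g)-a.\tag{8.1}$$

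Let the averages of $g$ along the orbit of $x$ tend to $a$. Then $x$ returns forever. Moreover $\tau(x_n)=o(\tau_n(x))$, since a longer flight would move the average a definite amount towards $g(\sigma)$. Hence $d_n(x)\le o(\tau_n(x))$.

Fix $\eta>0$ and a Hölder $\psi$ with $0\le g-P_{\rm reg}(g)-\psi\le\eta$. For all large $n$, and $t=\lceil\tau_n(x)\rceil$, we have

$$d_n(x)\le\varepsilon t,\qquad S_n\psi(x)\ge t\,(a-P_{\rm reg}(g)-2\eta).$$

By Lemma 5, the number of words that occur in this way for a given large $t$ is at most

$$\exp\big(t\,(P_{\rm reg}(g)-a+2\eta+O(\varepsilon))\big).\tag{8.2}$$

Fix such a word, of length $n\le Ct$. On its interval each $x_i$ is monotone in $x$, and the relevant points have $|x_i|\ge e^{-Ct}$ for $i<n$. Cut wherever some $\log|x_i|\ge -Ct$ crosses a multiple of $t^{-2}$. This covers the relevant points by $O(t^4)$ pieces.

On one piece, the $i$-th returns are $O(t^{-2}|x_i|)$ apart, by the slope bound. By (2.1), corresponding flights are $O(t^{-2})$-close and their durations differ by $O(t^{-2})$. So the orbits of one piece stay $O(1/t)$-close during $[0,t]$.

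Each point is covered by these pieces for infinitely many $t$. So (8.2) proves (8.1) on letting $\varepsilon\to0$ and then $\eta\to0$.

**Proof of (1).** Let $\mu\ne\delta_\sigma$ have a generic point. The functions $g$ with $\int g\,d\mu\ne g(\sigma)$ are dense. So (8.1) gives

$$0\le h_{\rm top}(G_\mu)\le\inf_g\Big(P_{\rm reg}(g)-\int g\,d\mu\Big).$$

By convex duality, this infimum is $h^*(\mu)$ on $\overline{\mathcal M_{\rm reg}}$ and $-\infty$ elsewhere. Together with the lower bound, this proves (1).

**Proof of (2).** The lower bound follows from (1). If $a\ne g(\sigma)$, apply (8.1) to the multiples $sg$. For nonempty $R_g(a)$ we get

$$0\le h_{\rm top}(R_g(a))\le\inf_{s\in\mathbb R}\big(P_{\rm reg}(sg)-sa\big).$$

The supremum in (2) is concave in $a$, so it equals this infimum at interior points. Outside the closed interval the infimum is $-\infty$.

If $a=g(\sigma)$, Bowen's inequality bounds $h_{\rm top}(R_g(a))$ by the supremum of $h$ over all invariant measures with integral $a$ (see [Bo] and [STVW, §5.2]). Removing the atom at $\sigma$ from such a measure $\mu\ne\delta_\sigma$ preserves the integral and does not decrease the entropy. So the same upper bound holds.

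**Proof of (3).** By Theorem A(3), $I_\chi$ is lower semicontinuous. Apply this to regular $\nu_k\to\mu$ with $h(\nu_k)\to h^*(\mu)$. We get $h^*(\mu)\le h(\mu)-\lambda_s\mu(\{\sigma\})$. In particular $\delta_\sigma\notin\overline{\mathcal M_{\rm reg}}$.

By Lemma 2(a), the interval $[e^{-d-1},e^{-d}]$ contains a loop of duration $O(d)$. As $d\to\infty$, the corresponding periodic measures accumulate on some $\mu\in\overline{\mathcal M_{\rm reg}}$ with an atom at $\sigma$. This $\mu$ has generic points, and $h_{\rm top}(G_\mu)<h(\mu)$.

Finally, choose $g$ and $a$ with $\sup_{\mathcal M_{\rm reg}}\int g\,d\nu<a<g(\sigma)$. Then $R_g(a)$ is empty. But a convex combination of $\delta_\sigma$ and $\mu_{\rm SRB}$ has integral $a$ and positive entropy. ∎
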